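# Linear-time noise guessing with the optimal error exponent near capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duffy, Li and Médard showed that decoding by guessing the noise (GRAND) achieves capacity and the random-coding error exponent, using exponentially many guesses. At gap $\gamma$ to capacity that exponent is $(1+o(1))\gamma^2/(2V)$, where $V$ is the channel dispersion. We attain the exponent $(1-o(1))\gamma^2/(2V)$ with a number of guesses, and a worst-case running time, linear in the block length. The result holds for mixing additive noise, including Markov noise, and for every discrete memoryless channel of positive dispersion. The constant is optimal among all codes and decoders. It is four times the constant of the Blokh–Zyablov exponent, the best previously known for polynomial-time decoding. The main tool is a linear transform that splits a block into layers whose conditional information densities are almost perfectly correlated.

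## 1. Introduction

Logarithms are to base 2, rates are in bits, and error exponents are to base $e$. We write $P_e$ for average error probability, $G$ for a standard normal variable, and $x^+=\max(x,0)$.

We treat two classes of channels with finite input alphabet $\mathcal X$.

**(M)** Discrete memoryless channels with capacity $C$ and dispersion $V>0$. Here $V$ is the least variance of the information density over capacity-achieving inputs.

**(N)** Additive channels $Y_i=X_i\oplus Z_i$ on a finite group $\mathcal X$, with stationary noise independent of the input. Put $\ell_b=-\log P(Z_1,\dots,Z_b)$. We assume:

- **(N1)** For some $\psi(g)\to0$, we have $P(E\cap F)\le(1+\psi(g))P(E)P(F)$ whenever $E$ depends on $(Z_i)_{i\le0}$ and $F$ on $(Z_i)_{i>g}$.
- **(N2)** For some $H$ and some $V>0$, uniformly in $b\ge1$ and in $\lambda$ near $0$,
$$\ln \mathbb E\, e^{\lambda(\ell_b-bH)}=\tfrac12 bV\lambda^2+O(b|\lambda|^3+|\lambda|).$$

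In this case $C=\log|\mathcal X|-H$. Class (N) contains all irreducible aperiodic Markov noise of positive varentropy rate (Section 2), and so all the worked examples of [1].

### Previous results

**Guessing decoders.** Duffy, Li and Médard [1] proved that GRAND with a random codebook attains the exponent
$$E_r(R)=(\ln2)\max_{0\le\rho\le1}\rho\big(\log|\mathcal X|-R-H_{1/(1+\rho)}\big),$$
where $H_\alpha$ is the Rényi entropy rate of the noise. It makes at most $2^{n\min(H_{1/2},\,\log|\mathcal X|-R)+o(n)}$ guesses on average. Their variant GRANDAB abandons after $2^{n(H+\delta)}$ guesses. For small $\delta$ its exponent is $\min(E_r(R),E_r(C-\delta))$.

Later work gave universal versions [2, 3], ensemble-tight results for memoryless channels with abandonment [4], and the exact complexity exponent for memoryless noise [5]. On additive channels all these decoders need at least $2^{n(H-o(1))}$ guesses, because that is the typical rank of the noise.

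In both of our classes, the random-coding exponent satisfies
$$E_r(C-\gamma)=(1+o(1))\frac{\gamma^2}{2V}\qquad(\gamma\to0).\tag{1}$$

**Polynomial-time decoders.** Forney's concatenated codes [6] have exponent $\Theta(\gamma^3)$. Multilevel concatenation gives the Blokh–Zyablov exponent [7]
$$E_{BZ}(R)=\max_{P,\ R\le r\le C}\ (r-R)\Big(\int_0^r\frac{dx}{E_L(x,P)}\Big)^{-1},$$
where $E_L(\cdot,P)$ is Gallager's exponent for the input law $P$. Barg and Zémor [8] and Wang and Luo [9] approached it in linear time.

To my knowledge this is the best exponent known near capacity for polynomial-time decoding, even on the binary symmetric channel. (Erasure channels, where Gaussian elimination is optimal, are an exception.) For the best $P$ the integral is $(2V+o(1))/(C-r)$. Hence
$$E_{BZ}(C-\gamma)=(1+o(1))\frac{\gamma^2}{8V}.\tag{2}$$

### New results

**Theorem 1.** Fix a channel in class (M) or (N). There is a constant $K_0$ such that for every $\varepsilon>0$ there is $\gamma_0>0$ with the following property. For all $0<\gamma\le\gamma_0$ and $n\ge\gamma^{-5}$, there are a code of length $n$ and rate at least $C-\gamma$, and a deterministic decoder, with
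$$P_e\le\exp\Big(-(1-\varepsilon)\frac{n\gamma^2}{2V}\Big).$$
On every received word, the decoder uses at most $2^{K_0/\gamma^2}\,n$ guesses and operations.

Operations are counted on a random-access machine holding the code's tables, whose size obeys the same bound. The code is a coset of a binary linear code followed by a fixed map on short blocks, so it can be encoded in time $O(n^2)$.

Let $E(R)$ be the best error exponent over all codes and decoders. Let $E_{\rm lin}(R)$ be the best one with decoding time $O(n)$.

**Corollary 2.**

(a) As $R\uparrow C$, we have $E_{\rm lin}(R)/E(R)\to1$. For class (M), also $E_{\rm lin}(R)/E_{BZ}(R)\to4$.

(b) If $\gamma_n\to0$ and $\gamma_n\ge(\log n)^{-1/2}$, then polynomial-time decodable codes of rate at least $C-\gamma_n$ attain $P_e=\exp(-(1+o(1))n\gamma_n^2/(2V))$. No codes do better.

So near capacity GRAND's exponential complexity can be made linear with no first-order loss of exponent. Compared with GRANDAB at $\delta=\theta\gamma$, for fixed $\theta<1$ and small $\gamma$, both the exponent and the complexity improve.

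The theorem has limits. It does not give exactly $E_r(R)$ at a fixed rate. It uses designed codes, whereas GRAND runs on any codebook. Its noise assumptions include mixing, which [1] does not require. Finally, $\gamma_0$ is extremely small, so the result is asymptotic and not practical.

### Idea and credit

A multilevel decoder receives hash bits of short blocks in rounds. Each round is protected by an outer code, which pays only for the blocks not yet decoded. Different noise deviations overload different rounds, so every round needs its own safety margin. In the Blokh–Zyablov scheme these margins add up to twice what is necessary, which gives the factor four between (1) and (2).

We split each block into many layers that all fluctuate together (Section 3). We then schedule the layers so that a single event governs all the main rounds (Section 5).

The splitting lemma is the new ingredient. Its use of many rare threshold events was suggested by the tribes function [10]. The multilevel architecture comes from [7], and incremental redundancy under an outer erasure code appears in [11]. The staircase schedule is borrowed from universal polar codes [12]. The outer codes are those of [13, 14].

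## 2. Atoms

An *atom* is a group of $b$ channel uses. Put $\tau=\sqrt{bV}$. Throughout, $K$ and $c$ denote positive constants that do not depend on $b$.

**Lemma 1.** For all large $b$ there are an integer $k\le b\log|\mathcal X|$, an injection $\mathbb F_2^k\to\mathcal X^b$, and a number $\mu$ with $k-\mu\ge bC-K\log b$, such that the following holds. If $X$ is uniform on $\mathbb F_2^k$ and $Y$ is the resulting channel output, then
$$-\log P(X\mid Y)\le\mu+\tau\xi,$$
where $\xi=\xi_b(X,Y)$ converges in law to $G$ and
$$P(\xi>x)\le Ke^{-c\min(x^2,\,x\sqrt b)}\qquad(x\ge0).\tag{3}$$
Moreover, $\mu/\tau\to\infty$.

*Proof.* In class (N), take $k=\lfloor b\log|\mathcal X|\rfloor$, any injection, and $\mu=bH$. Given $Y$, distinct inputs correspond to distinct noise words. Bayes' rule therefore gives $P(X\mid Y)\ge 2^{-\ell_b}$. Take $\xi=(\ell_b-bH)/\tau$. By (N2), its moment generating function converges to that of $G$, and Chernoff's bound gives (3).

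In class (M), let $W$ be the channel, $P^*$ a capacity-achieving input attaining $V$, and $Q$ its output law. Choose a type within $O(1/b)$ of $P^*$ with the same support. Let $\mathcal T$ be its type class, put $k=\lfloor\log|\mathcal T|\rfloor$, and inject into $\mathcal T$.

Since $(P^*)^{b}(\mathcal T)\ge b^{-O(1)}$, the input law is pointwise at most $b^K(P^*)^{b}$. So the output law is at most $b^KQ^{b}$. With $x_1,\dots,x_b$ the transmitted symbols, this gives
$$-\log P(X\mid Y)\le k+K\log b-I,\qquad I=\sum_{i=1}^b\log\frac{W(Y_i\mid x_i)}{Q(Y_i)}.$$
Given the input, the summands are independent and bounded. Each has mean $C$, by the optimality conditions for $P^*$, and their variances sum to $bV+O(1)$. Take $\mu=k+K\log b-bC$ and $\xi=(bC-I)/\tau$. The central limit theorem and Hoeffding's inequality give the claims about $\xi$.

In both classes $\mu+\tau\xi\ge0$ almost surely. Since $\xi$ converges in law to $G$, this forces $\mu/\tau\to\infty$. ∎

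**Markov noise.** For an irreducible aperiodic chain, (N1) follows from convergence to stationarity. For (N2), raise each nonzero transition probability to the power $1-\lambda/\ln2$, and let $r(\lambda)$ be the leading eigenvalue of the resulting matrix. Write $\mathbb Ee^{\lambda\ell_b}=r(\lambda)^bu_b(\lambda)$. By the spectral gap, $r$ and the $u_b$ are analytic and uniformly bounded on a fixed complex disc about $0$. Since $u_b(0)=1$, we have $\ln u_b(\lambda)=O(|\lambda|)$ uniformly in $b$. Taylor expansion of $\ln r$ gives (N2), with $V$ the varentropy rate.

## 3. Splitting the information density

### 3.1 A Gaussian tree

Consider a rooted tree with $D$ leaves at height $0$ and root at height $d$, in which each vertex of height $h\ge1$ has $m_h$ children. Fix real thresholds $\theta_1,\dots,\theta_d$.

For leaf values $x\in\mathbb R^D$, put $F_v=x_v$ at the leaves. At a vertex $v$ of height $h\ge1$, put
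$$F_v=\Big(\sum_{u\text{ child of }v}F_u-\theta_h\Big)^+.$$
Let $T_h(x)$ be the sum of $F_v$ over the vertices of height $h$. Given heights $0=h_0<h_1<\dots<h_{L-1}=d$, define
$$\varphi_j=T_{h_{j-1}}-T_{h_j}\quad(1\le j<L),\qquad\varphi_L=T_d.$$
Then $\sum_j\varphi_j=T_0=\sum_ix_i$.

Raising one leaf by $s\ge0$ raises the values along its path to the root by amounts $s=s_0\ge s_1\ge\dots\ge s_d\ge0$, and changes nothing else. Therefore **each $\varphi_j$ is nondecreasing and 1-Lipschitz in each coordinate.**

Let $\mathbf G$ be a vector of $D$ independent standard normals.

**Lemma 2.** For every $L\ge2$ and $\varepsilon_1>0$ there is such a tree, with $m_1=1$ and $\theta_h\ge0$ for $h\ge2$, for which
$$\operatorname{Var}\big(\varphi_j(\mathbf G)-T_0(\mathbf G)/L\big)\le\varepsilon_1D\qquad(1\le j\le L).$$

*Proof.* Take $z\ge2$ large. Put
$$\delta=P(G>z),\qquad a=1-\delta,\qquad\beta=\operatorname{Var}\big((z+G)^+\big).$$
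Gaussian integration by parts gives $\operatorname{Cov}((z+G)^+,G)=a$. So $\beta-a^2$ is the minimum over $t$ of $\operatorname{Var}((z+G)^+-tG)$. Take $t=1$, and use $(z+G)^+-G=z+(-G-z)^+$ and $P(G>z+y)\le\delta e^{-zy}$. This gives
$$0\le\beta-a^2\le\mathbb E\big[((G-z)^+)^2\big]\le2\delta/z^2.\tag{4}$$
In particular $\beta\le1$.

Let $h_j$ be the least $h$ with $a^h\le1-j/L$, and let $d=h_{L-1}$. Then $|a^{h_j}-(1-j/L)|\le\delta$. The $h_j$ increase strictly once $\delta<1/L$.

We claim that the tree can be chosen so that, on input $\mathbf G$ and for all $h\le d$, the quantities $\operatorname{Var}(T_h)/D$ and $\operatorname{Cov}(T_h,T_0)/D$ are arbitrarily close to $\beta^h$ and $a^h$ respectively. For $h=1$, the choice $m_1=1$, $\theta_1=-z$ gives these values exactly.

Suppose the tree is built to height $h-1\ge1$. Let $F$ be the value at a vertex of that height, and let $\Lambda$ be the sum of the leaves below it. The variable $F$ is nonnegative and nonconstant, and has all moments. Put $s^2=\operatorname{Var}F$ and choose
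$$m_h=m,\qquad\theta_h=m\,\mathbb EF-zs\sqrt m.$$
This threshold is positive for large $m$. In terms of independent copies $(F_i,\Lambda_i)$, the corresponding variables at height $h$ are
$$F'=s\sqrt m\,(z+G_m)^+,\qquad \Lambda'=\sum_{i\le m}\Lambda_i,\qquad\text{where }G_m=\frac{\sum_{i\le m}(F_i-\mathbb EF)}{s\sqrt m}.$$
As $m\to\infty$, the pair $(G_m,\Lambda'/\sqrt m)$ converges in law to a Gaussian pair $(G,G')$ with the same covariance matrix, and its fourth moments stay bounded. Hence
$$\frac{\operatorname{Var}F'}m\to\beta\operatorname{Var}F,\qquad
\frac{\operatorname{Cov}(F',\Lambda')}m\to sa\operatorname{Cov}(G,G')=a\operatorname{Cov}(F,\Lambda).$$
Different subtrees of the same height are independent. So choosing $m_2,\dots,m_d$ successively large proves the claim.

By (4) and $1-a^2\ge\delta$,
$$\beta^h-a^{2h}=(\beta-a^2)\sum_{i<h}\beta^{h-1-i}a^{2i}\le\frac{\beta-a^2}{1-a^2}\le\frac2{z^2}.$$
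We may therefore arrange that $\operatorname{Var}(T_h-a^hT_0)\le4D/z^2$ for all $h\le d$. The standard deviation of $\varphi_j-T_0/L$ is then at most $(4/z+2\delta)\sqrt D$. Taking $z$ large finishes the proof. ∎

### 3.2 Realizing the tree by linear hashes

A *block* consists of $D$ independent atoms. In this subsection $X\in\mathbb F_2^{Dk}$ and $Y$ are its input and output. Put $\sigma=\tau\sqrt D=\sqrt{DbV}$.

**Lemma 3 (splitting).** For every $L\ge2$ and $\varepsilon_2>0$ there is $D$ such that the following holds for all large $b$. There are numbers $c_1,\dots,c_L$ with sum $D\mu$, and random linear maps drawn independently of $(X,Y)$, whose values $U_1,\dots,U_L$ at $X$ have these properties.

Each $U_j$ determines $U_{j-1}$, and $U_L=X$. Put
$$\iota_j=-\log P(U_j\mid U_{j-1},Y),\qquad\zeta=\max_j\frac{L(\iota_j-c_j)}{\sigma},$$
where $U_0$ is empty and the conditional probabilities are computed with the maps fixed. Then

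- **(i)** $P(\zeta>x)\le P(G>x)+\varepsilon_2$ for all real $x$;
- **(ii)** $P(\zeta>x)\le e^{-x^{3/2}}$ for $4\le x\le b^{2/3}$.

*Proof.* Take a tree from Lemma 2, with $\varepsilon_1$ to be chosen below, and put one atom at each leaf. Let $X_v$ be the part of $X$ below $v$. Set
$$t_1=\lceil\mu+\tau\theta_1\rceil,\qquad t_h=\lceil\tau\theta_h\rceil\quad(h\ge2).$$
These are nonnegative for large $b$. At each vertex $v$ of height $h\ge1$, draw an independent uniform binary matrix $\Gamma_v$ with $t_h$ rows, and put $W_v=\Gamma_vX_v$. For $j<L$, let $U_j$ list all $W_v$ of height at most $h_j$.

*One vertex.* Let $P_v$ be the law conditional on $Y$ and on the hashes strictly below $v$. Define
$$J_v^-=-\log P_v(X_v),\qquad J_v=-\log P_v(X_v\mid W_v).$$
At a leaf, put $J_v=-\log P(X_v\mid Y)$. By independence of the atoms, $J_v^-$ is the sum of $J_u$ over the children $u$ of $v$.

For $v$ of height $h\ge1$, let $e_v=|J_v-(J_v^--t_h)^+|$. We claim that
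$$P(e_v>y+1)\le2^{1-y}\qquad(y\ge0).\tag{5}$$

For the lower bound on $J_v$, note that $W_v$ takes at most $2^{t_h}$ values. So $-\log P_v(W_v)\le t_h+y$ except with probability $2^{-y}$. Since $J_v=J_v^-+\log P_v(W_v)$ and $J_v\ge0$, this gives $J_v\ge(J_v^--t_h)^+-y$.

For the upper bound, write
$$2^{J_v}=1+2^{J_v^-}\sum_{x'\ne X_v}P_v(x')\,\mathbf 1[\Gamma_vx'=\Gamma_vX_v].$$
The sum has mean at most $2^{-t_h}$ over $\Gamma_v$. By Markov's inequality, $J_v\le(J_v^--t_h)^++y+1$ except with probability $2^{-y}$. This proves (5).

*The whole tree.* Give leaf $i$ the value $x_i=(J_i-\mu)/\tau$. By Lemma 1, $x_i\le\xi_i$, where the $\xi_i$ are independent.

By induction on height, for each non-leaf $v$ the difference $|J_v-\tau F_v(x)|$ is at most the sum of $e_u+1$ over the non-leaf vertices $u$ of its subtree. Let $\mathcal E$ be this sum over the whole tree.

For $0\le j<L$, the quantity $-\log P(X\mid U_j,Y)$ is the sum of $J_v$ over the vertices of height $h_j$. The chain rule and the monotonicity of $\varphi_j$ now give
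$$\iota_j\le D\mu\,\mathbf 1[j=1]+\tau\varphi_j(\xi_1,\dots,\xi_D)+2\mathcal E.$$

Set $c_j=D\mu\,\mathbf 1[j=1]+\tau\,\mathbb E\varphi_j(\mathbf G)$. These sum to $D\mu$. Then
$$\zeta\le\zeta':=\Psi(\xi_1,\dots,\xi_D)+\frac{2L\mathcal E}\sigma,\qquad
\Psi(x)=\max_j\frac{L(\varphi_j(x)-\mathbb E\varphi_j(\mathbf G))}{\sqrt D}.$$
For a fixed tree, $\zeta'$ converges in law to $\Psi(\mathbf G)$ as $b\to\infty$. Also $\Psi(x)\le\Psi(0)+L\sum_ix_i^+$. So (3) and (5) give, with constants depending on the tree,
$$P(\zeta'>x)\le Ke^{-c\min(x^2,\,x\sqrt b)}\qquad(x\ge0).\tag{6}$$

*Choice of the tree.* Each $L\varphi_j/\sqrt D$ is $L$-Lipschitz in the Euclidean norm. Gaussian concentration gives $P(\Psi(\mathbf G)\ge x)\le Le^{-x^2/(2L^2)}$ for $x\ge0$. This is at most $\frac34e^{-x^{3/2}}$ for $x\ge x_1$, where $x_1$ depends only on $L$ and not on the tree.

By Lemma 2, $\mathbb E(\Psi(\mathbf G)-T_0(\mathbf G)/\sqrt D)^2\le L^3\varepsilon_1$, and $T_0(\mathbf G)/\sqrt D$ is standard normal. Also $P(G>x)\le\frac12e^{-x^{3/2}}$ for $x\ge4$. So for small enough $\varepsilon_1$,
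$$P(\Psi(\mathbf G)\ge x)\le P(G>x)+\tfrac12\varepsilon_2\quad(x\in\mathbb R),\qquad
P(\Psi(\mathbf G)\ge x)\le\tfrac34e^{-x^{3/2}}\quad(x\ge4).$$

Fix such a tree. Convergence in law, applied on a fine finite grid, gives (i) for large $b$. It also gives (ii) on any fixed interval $[4,x_2]$. For $1\le x\le b^{2/3}$, the bound (6) is at most $Ke^{-cx^{7/4}}$. This gives (ii) on $[x_2,b^{2/3}]$ when $x_2$ is a large constant. ∎

## 4. Outer codes

The *damage* of a corrupted word is twice its number of wrong symbols plus its number of erased symbols. We need the expander codes of [13, 14] in syndrome form and for all lengths, so we include the proof.

**Lemma 4.** Let $f,\eta>0$ with $f+\eta\le1$, and put $\Delta=\lceil512(f+\eta)/\eta^3\rceil$. For all $M,w\ge1$ there is a linear map $\Phi$ on $(\mathbb F_2^w)^M$ with at most
$$M(f+\eta)(w+\Delta\log2\Delta)$$
output bits and the following property. Any word $u$ can be recovered from $\Phi u$ and a copy of $u$ with damage at most $fM$, in $M\cdot\mathrm{poly}(w,\Delta)$ operations.

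*Proof.* By [15], there is a $\Delta$-regular bipartite multigraph with $M$ vertices on each side whose biadjacency matrix has all nontrivial singular values at most $2\sqrt\Delta$. Let $\chi$ be a function on one side, with mean $\bar\chi$. By Chebyshev's inequality, the number of vertices on the other side at which the average of $\chi$ over incident edges exceeds $\bar\chi+t$ is at most
$$4\|\chi\|_2^2/(\Delta t^2).\tag{7}$$

Assign the symbols to the left vertices. Pad each symbol with zeros and cut it into $\Delta$ pieces of $m=\max(\lceil w/\Delta\rceil,\lceil\log\Delta\rceil)$ bits. Place the pieces on the incident edges, as elements of $\mathbb F_{2^m}$.

Let $\Phi$ record Reed–Solomon syndromes, with $\lfloor\eta\Delta/2\rfloor$ checks at each left vertex and $\lfloor(f+\eta/2)\Delta\rfloor$ checks at each right vertex. Since $m\Delta\le w+\Delta\log2\Delta$, the output length is as stated.

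Decode all right vertices, then all left vertices, and continue alternately. A local decoder that finds no solution leaves its edges unchanged, apart from filling erasures with zero. Call a vertex *bad* if one of its edges is wrong just after its side has been decoded.

In the first round, apply (7) with $t=\eta/2$ and $\chi$ the damage per symbol. Here $\bar\chi\le f$ and $\|\chi\|_2^2\le2fM$. So at most $32fM/(\Delta\eta^2)\le\eta M/8$ vertices are bad.

Now suppose the bad set $B$ has size at most $\eta M/8$. Every wrong edge meets $B$, and every vertex corrects $\eta\Delta/4$ errors. By (7) with $\chi=\mathbf 1_B$ and $t=\eta/8$, the next bad set has size at most $256|B|/(\Delta\eta^2)\le|B|/2$. So decoding succeeds in $O(\log 2M)$ rounds.

After the first two rounds, revisit only vertices with a newly changed edge. Such an edge meets a bad vertex of one of the last two rounds, so there are $O(\Delta M)$ visits in total. On inputs that violate the damage bound, stop after this many visits. ∎

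## 5. Proof of Theorem 1

Fix a large integer $A$ and put
$$S=2A^2,\qquad L=A^4.$$
Apply Lemma 3 with $\varepsilon_2=e^{-A^2}$. This fixes $D$. From now on $b$ is large in terms of $A$, and $o(\cdot)$ refers to $b\to\infty$. Constants in $O(\cdot)$ are absolute, while those in $O_A(\cdot)$ may depend on $A$ and the channel.

Take $N\ge b$ independent blocks with uniform inputs, each with its own random maps. We first construct a linear *syndrome* of the inputs, from which a decoder that sees the channel outputs recovers the inputs. Section 5.5 turns this into a channel code.

### 5.1 Hash streams and local guessing

Put
$$w=\Big\lceil\frac{\sigma}{AL}\Big\rceil,\qquad p_j=\Big\lceil c_j-\frac{A\sigma}{L}\Big\rceil+2w.$$
By Lemma 3(i), $P(\zeta\le-A)\ge P(G\le-A)-e^{-A^2}>0$. Since $\iota_j\ge0$, it follows that $c_j\ge A\sigma/L$, so $p_j>0$.

For each block and each layer $j$, draw a stream of independent uniform linear functionals of $U_j$. The first $p_j$ bits form the *head*. The following bits are cut into *chunks* $(j,1),(j,2),\dots$ of $w$ bits each. All heads are included in the syndrome.

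For $i\ge0$, the **level-$i$ decoder** of a block runs GRANDAB on the layers $j=1,2,\dots$ in turn:

1. Guess values of $U_j$ in decreasing order of probability, given $Y$ and the accepted value of $U_{j-1}$. Break ties in a fixed way.
2. Accept the first guess that agrees with the head and with chunks $(j,1),\dots,(j,i)$.
3. Abandon after $\lfloor2^{\,p_j+iw-w(1+i/S)}\rfloor$ guesses, or when no value of positive probability remains.

Say that a *collision at level $i$* occurs if, for some $j$, the guess list formed from the true $U_{j-1}$ contains a wrong value that would pass step 2. The list is independent of the stream, and each wrong value passes with probability $2^{-p_j-iw}$. Therefore
$$P(\text{collision at level }i)\le L\,2^{-w(1+i/S)}.\tag{8}$$

The true $U_j$ has rank at most $2^{\iota_j}$, and $\iota_j\le c_j+\sigma\zeta/L$. The exponent in step 3 is at least $c_j-A\sigma/L+w(i+1-i/S)$. We obtain:

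> **(★)** If there is no collision at level $i$, the level-$i$ decoder never accepts a wrong value. If in addition $\zeta\le(i+1-i/S)/A-A$, it recovers every layer.

### 5.2 The staircase

For $t=2,\dots,L+S$, let *column $t$* consist of the chunks $(t-i,i)$, $1\le i\le S$, of all blocks. Use a known zero symbol when $t-i\notin\{1,\dots,L\}$. Each column has $NS$ symbols. Add to the syndrome its image under the map of Lemma 4, with
$$f=\frac{A^2+A+1}{S},\qquad\eta=\frac1S.$$

Decode the columns in increasing order. Consider a chunk $(j,i)$ of the current column. All chunks $(j',i')$ with $j'\le j$ and $i'\le i-1$ lie in earlier columns. So we can run the level-$(i-1)$ decoder through layer $j$. If it returns a value of $U_j$, compute the chunk from that value. Otherwise mark the chunk erased. Then correct the column by Lemma 4.

Define a cost $\kappa$ for each block. If the block has a collision at some level below $S$, put $\kappa=2S$. Otherwise put
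$$\kappa=\#\{0\le i<S:\ \zeta>i/A-A\}.$$
In the second case $\kappa\le A(\bar\zeta+A)+1$, where $\bar\zeta$ is $\zeta$ clipped to $[-A,A]$.

By (★), if the earlier columns are correct, a block contributes damage at most $\kappa$ to the current column. This bound is the same for every column. So **all columns are decoded correctly on the single event**
$$\sum_{\text{blocks}}\kappa\le N(A^2+A+1).\tag{9}$$

By Lemma 3(i),
$$\mathbb Ee^{\bar\zeta}=e^{-A}+\int_{-A}^Ae^xP(\zeta>x)\,dx\le e^{1/2}+2e^{-A}.$$
Put $\kappa'=(\kappa-A^2-1)/A$. By (8),
$$\mathbb Ee^{\kappa'}\le e^{1/2}+2e^{-A}+e^{3A}SL\,2^{-w}\le\exp\big(\tfrac12+2e^{-A}\big).$$
The costs of different blocks are independent, and (9) fails exactly when $\sum\kappa'>N$. Chernoff's bound gives
$$P\big(\text{(9) fails}\big)\le\exp\big(-N(\tfrac12-2e^{-A})\big).\tag{10}$$

### 5.3 The remaining blocks

The first $S$ chunks of every layer are now known. A few blocks need more, and we supply them in doubling stages.

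For $r\ge0$, put $i_r=2^rS$ and $x_r=i_r/(4A)=2^{r-1}A$. For large $b$,
$$4x_r\sigma\le Li_rw\le8x_r\sigma.$$
Let $r_*$ be the least $r$ with $Li_rw\ge Dk$. Then $x_{r_*}=O_A(\sqrt b)$.

For $r<r_*$, the *stage-$r$ data* of a block are its chunks $(j,i)$ with $1\le j\le L$ and $i_r<i\le2i_r$. For $r=r_*$, the data are the block input itself. In either case they occupy at most $8x_r\sigma$ bits.

Write $x=x_r$. Bundle the blocks into $M=\lceil N/\nu\rceil$ groups of size at most $\nu=\lceil x^{1/4}\rceil$. Since $\nu\le N$, we have $M\le2N/\nu$. Treat each group's data, padded with zeros, as one symbol. Add to the syndrome the image of this word under the map of Lemma 4, with $f=\eta=x^{-9/8}$.

At stage $r$ the decoder knows the first $i_r$ chunks of every layer. It runs the level-$i_r$ decoder on each block and predicts the stage-$r$ data, using zeros if the local decoder abandons. It then corrects the prediction by Lemma 4.

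For $i\ge S$, the threshold in (★) is at least $i/(4A)$. By Lemma 3(ii) and (8), the level-$i_r$ decoder, given the true chunks, fails with probability at most
$$e^{-x^{3/2}}+L\,2^{-w(1+2x/A)}\le2e^{-x^{3/2}}.$$
The last inequality holds because $w$ has order $\sqrt b$ while $\sqrt x=O_A(b^{1/4})$.

These failures are independent across blocks. By Chernoff's bound with parameter $x^{3/2}$, more than $3Nx^{-3/2}$ blocks fail with probability at most $(3e^{-3})^N\le e^{-N}$. Otherwise the damage is at most
$$6Nx^{-3/2}\le12Mx^{-5/4}\le Mx^{-9/8},$$
because $x\ge A/2$ is large. In that case the stage succeeds.

Stage $r_*$ recovers all the inputs. Combining this with (10), and using $r_*=O_A(\log b)$ and $N\ge b$, we get
$$P(\text{decoding fails})\le\exp\big(-N(\tfrac12-3e^{-A})\big).\tag{11}$$

### 5.4 Length of the syndrome

We count bits per block.

- **Heads.** These use $\sum_jp_j=D\mu-A\sigma+2\sigma/A+o(\sigma)$ bits.
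- **Staircase.** By Lemma 4, this uses at most
$$(L+S)(A^2+A+2)\big(w+O_A(1)\big)=\big(A+1+O(1/A)\big)\sigma+o(\sigma).$$
- **Doubling stages.** Stage $r$ has $\Delta=O(x_r^{9/4})$, so it uses at most
$$\frac2\nu\cdot2x_r^{-9/8}\Big(8\nu x_r\sigma+O(x_r^{9/4}\log x_r)\Big)=O\big(\sigma x_r^{-1/8}+x_r^{7/8}\log x_r\big).$$
The sum over $r$ is $O(\sigma A^{-1/8})+O_A(b^{7/16}\log b)$, and the last term is $o(\sigma)$.

The term $-A\sigma$ from the heads cancels the term $A\sigma$ from the staircase. For large $b$, the whole syndrome therefore has at most
$$N\big(D\mu+(1+\alpha)\sigma\big)\tag{12}$$
bits, where $\alpha$ is a positive absolute constant times $A^{-1/8}$.

### 5.5 The channel code

Given a small $\gamma$ and $n\ge\gamma^{-5}$, set
$$b=\Big\lceil\frac{(1+2\alpha)^2V}{D\gamma^2}\Big\rceil,\qquad g=\lceil b^{1/4}\rceil,\qquad N=\Big\lfloor\frac{n}{D(b+g)}\Big\rfloor.$$
For small $\gamma$, the length $b$ is large, $N\ge b$, and
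$$\frac Nn=\frac{1-O_A(b^{-3/4})}{Db}.\tag{13}$$
Transmit the $ND$ atoms with $g$ fixed symbols after each one, and pad to length $n$.

**Memory.** In class (M) the atoms are independent, as assumed above. In class (N), repeated use of (N1) bounds the joint law of their noise by $(1+\psi(g))^{ND}=e^{o(N)}$ times the product law. So in both classes (11) holds with $4e^{-A}$ in place of $3e^{-A}$.

**Fixing the code.** By averaging, there is a choice of all the random maps, and a value of the syndrome, conditional on which the failure probability obeys the same bound. Fix them. Under this conditioning the input is uniform on a coset of a binary linear code. This coset is our codebook, and the decoder knows its syndrome.

**Rate.** By Lemma 1 and (12), the coset has dimension at least $N\big(DbC-(1+\alpha+o(1))\sigma\big)$. We have $\sigma/(Db)=\sqrt{V/(Db)}\le\gamma/(1+2\alpha)$. By (13), the rate is at least
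$$C-\frac{1+\alpha+o(1)}{1+2\alpha}\,\gamma\ \ge\ C-\gamma.$$

**Error probability.** By (13),
$$-\frac1n\ln P_e\ge(1-o(1))\,\frac{1-8e^{-A}}{(1+2\alpha)^2}\cdot\frac{\gamma^2}{2V}.$$
Choose $A$ large in terms of $\varepsilon$, and then $\gamma_0$ small. This gives the stated bound.

**Complexity.** We may assume $\alpha\le1/2$, so that $Db\le5V/\gamma^2$ for small $\gamma$. Each block runs a local decoder at most $LS+r_*+1$ times. A layer has at most $2^{Dk}\le|\mathcal X|^{Db}$ possible values. The guessing orders, for all outputs and all values of the previous layer, fit in tables of size $2^{K/\gamma^2}$ per block.

Testing one guess costs $\mathrm{poly}(b)$ operations, and all the outer decoding costs $N\,\mathrm{poly}(b)$. Factors that depend on $A$ or are polynomial in $b$ are at most $2^{1/\gamma^2}$ once $\gamma_0$ is small. The total is at most $2^{K_0/\gamma^2}n$, with $K_0$ depending only on the channel. ∎

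## 6. Proof of Corollary 2

We use the following converse. If $\gamma_n\to0$ and $n\gamma_n^2\to\infty$, then every sequence of codes of rate at least $C-\gamma_n$ satisfies
$$P_e\ge\exp\big(-(1+o(1))\,n\gamma_n^2/(2V)\big).\tag{14}$$
For class (M), this is Theorem 2.2 of Altuğ and Wagner [16].

For class (N) we use the standard information-spectrum argument. The decoding regions of a code $\mathcal C$ are disjoint. So for every $t$,
$$P(\text{decoding is correct and }\ell_n>t)\le2^{-t}|\mathcal X|^n/|\mathcal C|.$$
Taking $t=n(H+\gamma_n+\gamma_n^{3/2})$ gives $P_e\ge P(\ell_n>t)-2^{-n\gamma_n^{3/2}}$. By (N2), for every real $\theta$,
$$\frac1{n\gamma_n^2}\ln\mathbb E\,e^{\theta\gamma_n(\ell_n-nH)}\to\frac{V\theta^2}2.$$
The Gärtner–Ellis theorem gives $P(\ell_n>t)=\exp(-(1+o(1))n\gamma_n^2/(2V))$. The subtracted term is negligible in comparison, so (14) follows.

Part (b) now follows from (14) and Theorem 1, since $2^{K_0/\gamma_n^2}\le n^{K_0}$.

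For part (a), suppose that $E(C-\gamma)>(1+\varepsilon)\gamma^2/(2V)$ along a sequence $\gamma\to0$. Choosing a sufficiently long code for each such $\gamma$ would contradict (14). Together with Theorem 1, this gives
$$(1-o(1))\frac{\gamma^2}{2V}\le E_{\rm lin}(C-\gamma)\le E(C-\gamma)\le(1+o(1))\frac{\gamma^2}{2V}.$$
Comparison with (2) gives the factor four. ∎
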